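\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Sharp Borcea--Sendov Inequalities for Higher Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f$ be a polynomial of degree $n$, and let $\sigma_p(f)$ be the $p$-variance of its zeros. For all but finitely many pairs $(n,s)$ with $2\le s<n$, and for all $1\le p\le\infty$, we prove that every zero of $f$ is within $\bigl((s^{p'}+s)/(s+1)\bigr)^{1/p'}\sigma_p(f)$ of a zero of $f^{(s)}$. Here $p'$ is the conjugate exponent, and $p=\infty$ corresponds to Sendov's higher-derivative conjecture. For finite $p$ and large $n$, we also study the best constant in each degree. It tends to $1$ below the threshold $s=n^{1-1/p}$. Beyond the threshold we find its exact value and all extremal polynomials. For zeros in the unit disk, we show that the best constant falls short of $2$ by an amount comparable to $(n-s)/n$.
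\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

By the Gauss--Lucas theorem, differentiation does not enlarge the convex hull of the zeros of a polynomial. This says little about what happens near one given zero. Sendov asked how far a zero can be from all the zeros of a derivative, and he measured this distance against the radius of a disk containing the zeros~\cite{Sendov}. Borcea proposed to measure it against their average spread, which can be far smaller~\cite{KPPSS}. This article treats Borcea's question for derivatives of arbitrary order.

Let $f\in\C[z]$ have degree $n\ge2$ and zeros $z_1,\ldots,z_n$, repeated according to multiplicity. We denote its zero set by $A(f)$ and put $\rho(E,F)\coloneqq\max_{x\in E}\dist(x,F)$. For $1\le p<\infty$, the \emph{$p$-variance} of $f$ is
\[
 \sigma_p(f)\coloneqq\min_{c\in\C}\Bigl(\frac1n\sum_{k=1}^n|z_k-c|^p\Bigr)^{1/p},
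\]
and $\sigma_\infty(f)$ is the least radius of a disk containing $A(f)$. These numbers are nondecreasing in $p$.

Sendov's conjecture is the inequality $\rho(A(f),A(f'))\le\sigma_\infty(f)$. After work of D\'egot~\cite{Degot}, Tao proved it in large degrees~\cite{Tao22}, and Mazur proved it in all degrees~\cite{Mazur,Tao26}. Borcea conjectured that $\sigma_\infty$ can be replaced by $\sigma_p$ for every $p\ge1$. The case $p=2$ was settled by Zhang~\cite{Zhang} and by Bouthat and Fallat~\cite{BF}. For higher derivatives, Ismoilov, Li, Rakhimov, and Tan~\cite{ILRT} established another conjecture of Sendov:
\begin{equation}\label{eq:ILRT}
 \rho\bigl(A(f),A(f^{(s)})\bigr)\le\frac{2s}{s+1}\,\sigma_\infty(f),\qquad1\le s<n.
\end{equation}
This constant is attained when $n=s+1$. They also found the best constant for $(n,s)=(4,2)$. Their proof of~\eqref{eq:ILRT} reflects a zero in a circle that encloses all the zeros, and a bound on $\sigma_p$ provides no suitable circle.

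Our model polynomial is $f_n(z)\coloneqq z(z-1)^{n-1}$. Its $s$-th derivative is a multiple of $(nz-s)(z-1)^{n-s-1}$. Let $p'$ be the exponent conjugate to $p$. A computation, given in Section~\ref{sec:notation}, shows that $\rho\bigl(A(f_n),A(f_n^{(s)})\bigr)=T_p(n,s)\,\sigma_p(f_n)$, where
\[
 T_p(n,s)\coloneqq s\Bigl(\frac{1+(n-1)^{1-p'}}{n}\Bigr)^{1/p'}\quad(1<p\le\infty),\qquad T_1(n,s)\coloneqq s.
\]
This is nonincreasing in $n$, and its largest value is
\[
 B_p(s)\coloneqq T_p(s+1,s)=\Bigl(\frac{s^{p'}+s}{s+1}\Bigr)^{1/p'}.
\]
Thus $B_1(s)=s$, $B_2(s)=\sqrt s$, and $B_\infty(s)=2s/(s+1)$, while $B_p(1)=1$ is Borcea's constant. Our first main result places~\eqref{eq:ILRT} at one end of a scale of inequalities.

\begin{mainthm}\label{thm:A}
There is an absolute constant $n_0$ with the following property. If $\deg f=n\ge n_0$, $2\le s<n$, and $1\le p\le\infty$, then
\[
 \rho\bigl(A(f),A(f^{(s)})\bigr)\le B_p(s)\,\sigma_p(f).
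\]
In particular, for $s\ge n_0$ the inequality holds in every degree $n>s$, and $B_p(s)$ is the best constant independent of the degree.
\end{mainthm}

The finer problem is to find the least constant $C_p(n,s)$ such that $\rho\bigl(A(f),A(f^{(s)})\bigr)\le C_p(n,s)\sigma_p(f)$ for all $f$ of degree $n$. The polynomials $z^n-1$ and $f_n$ give $C_p(n,s)\ge\max\{1,T_p(n,s)\}$. Our second main result shows that, for finite $p$, these two examples govern the problem in large degrees.

\begin{mainthm}\label{thm:B}
Let $1\le p_0<\infty$ and $\varepsilon>0$. There is $n_1=n_1(p_0,\varepsilon)$ such that, whenever $\deg f=n\ge n_1$, $1\le s<n$, and $1\le p\le p_0$,
\[
 \rho\bigl(A(f),A(f^{(s)})\bigr)\le\max\{1+\varepsilon,\,T_p(n,s)\}\,\sigma_p(f).
\]
If moreover $T_p(n,s)\ge1+\varepsilon$, then $C_p(n,s)=T_p(n,s)$, and equality holds exactly for the multiples of the polynomials $(z-a)(z-b)^{n-1}$.
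\end{mainthm}

Since $T_p(n,s)\sim sn^{1/p-1}$, the transition occurs at $s=n^{1-1/p}$. For example, $C_2(n,s)=s/\sqrt{n-1}$ when $s\ge(1+\varepsilon)\sqrt n$ and $n$ is large.

Our third main result holds in every degree. It says where a zero of $f^{(s)}$ can be found.

\begin{mainthm}\label{thm:C}
There is an absolute constant $K$ with the following property. Let $1\le s<n=\deg f$, and let $m$ be the centroid of the zeros of $f$. For every $a\in A(f)$, there is $\zeta\in A(f^{(s)})$ such that
\[
 \Bigl|\zeta-m-\frac{n-s}{n}(a-m)\Bigr|\le K\sqrt{\frac{n-s}{n}}\;\sigma_2(f).
\]
\end{mainthm}

The error has the right order whenever $r\coloneqq n-s\ge2$. Indeed, $f=z^s(z^r-1)$ has $m=0\in A(f)$ and $\sigma_2(f)^2=r/n$, and the zeros of $f^{(s)}$ have modulus $\binom nr^{-1/r}\ge r/(en)$.

In Sendov's original setting we obtain the following consequence. It improves~\eqref{eq:ILRT} once both $s$ and $n-s$ are large.

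\begin{corollary}\label{cor:disk}
There is an absolute constant $c_0>0$ such that, for all $1\le s<n$,
\[
 2-2\,\frac{n-s}{n}\le C_\infty(n,s)\le2-c_0\,\frac{n-s}{n}.
\]
\end{corollary}

\begin{remark}
We do not prove Borcea's conjecture itself, which is the case $s=1$ of the inequality in Theorem~\ref{thm:A}. For $s=1$, Theorem~\ref{thm:B} gives only the asymptotic form $C_p(n,1)\to1$; compare~\cite[Conjecture~3]{KPPSS}. We have not computed $n_0$, and we do not treat the finitely many pairs $(n,s)$ with $n<n_0$. We also leave the exact value of $C_\infty(n,s)$ undetermined.
\end{remark}

The main results are deduced from two auxiliary theorems. The first shows that a zero which is far from $A(f^{(s)})$ must be far from the center.

\begin{theorem}\label{thm:far}
For every $\varepsilon>0$ there is $K_\varepsilon\ge1$ such that, for all $1\le s<n=\deg f$, $a\in A(f)$, and $c\in\C$,
\[
 \dist\bigl(a,A(f^{(s)})\bigr)\le\max\Bigl\{\frac{1+\varepsilon}{n}\sum_{k=1}^n|z_k-c|,\ K_\varepsilon\frac sn|a-c|\Bigr\}.
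\]
\end{theorem}

The proof starts from the weighted integral of~\cite{ILRT}, which extends an identity of Mazur and Tao. The idea of comparing the size of a polynomial at the center with that of its derivative at $a$ already appears in~\cite{Degot}. In~\cite{ILRT} the integral is handled by $s$ integrations by parts. We move the contour through a saddle point, which gives an estimate uniform in $s$ and needs only a first moment.

The second auxiliary theorem locates a zero of $f^{(s)}$ associated with $a$. After translating $a$ to $0$, the polynomial $f^{(s)}$ takes the form $zg'+sg$, as in~\cite{ILRT}.

\begin{theorem}\label{thm:pair}
There is an absolute constant $K_0$ with the following property. Let $r,s\ge1$, $n=r+s$, $g(z)=\prod_{j=1}^r(z-\eta_j)$, and $G=zg'+sg$. Let $c\in\C$, and put
\[
 e_j\coloneqq\eta_j-c,\qquad z_0\coloneqq sc/n,\qquad \ell\coloneqq r|c|/n.
\]
If $0<\varrho\le\ell/2$ and $G$ has no zero in the disk $|z-z_0|\le\varrho$, then
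\begin{equation}\label{eq:pair}
 \frac{n\varrho}{|z_0|+\varrho}\le K_0\biggl(\frac1\ell\Bigl|\sum_{j=1}^re_j\Bigr|+\frac1\varrho\sum_{j=1}^r|e_j|\min\Bigl\{1,\frac{|e_j|}{\ell}\Bigr\}\biggr).
\end{equation}
\end{theorem}

Pairings of zeros with critical points are often proved by Rouch\'e's theorem, assuming that the other zeros keep away from $a$; see~\cite{OW}. Theorem~\ref{thm:pair} needs no such separation. We follow a zero along a deformation of $G$. A certain Cauchy transform is large on its path, and Tolsa's theorem on analytic capacity~\cite{Tolsa} then limits the diameter of the path. Related tools were applied to logarithmic derivatives by Anderson and Eiderman~\cite{AE}. The same argument gives a weighted and bijective form of Borcea's inequality, up to an absolute constant.

\begin{proposition}\label{prop:match}
There is an absolute constant $\kappa$ with the following property. Let $z_1,\ldots,z_n$ be distinct, let $\alpha_k>0$ have sum $1$, and let $c\in\C$. The $n-1$ zeros of $\sum_k\alpha_k/(z-z_k)$, together with $c$, can be listed as $w_1,\ldots,w_n$ so that
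\[
 \max_k|z_k-w_k|\le\kappa\sum_{j=1}^n\alpha_j|z_j-c|.
\]
\end{proposition}

Section~\ref{sec:reduction} derives the main results from Theorems~\ref{thm:far} and~\ref{thm:pair}. Section~\ref{sec:far} proves Theorem~\ref{thm:far}. Section~\ref{sec:pair} proves Theorem~\ref{thm:pair} and Proposition~\ref{prop:match}. We use no computer calculation and no known case of the conjectures above.

\section{Reduction to the auxiliary theorems}\label{sec:reduction}

\subsection{Notation and standard inequalities}\label{sec:notation}

Fix a zero of $f$ and translate it to $z_1=0$. Put
\[
 r\coloneqq n-s,\qquad t\coloneqq\frac sn,\qquad h\coloneqq\frac rn=1-t,\qquad d\coloneqq\dist\bigl(0,A(f^{(s)})\bigr).
\]
Let $g=\prod_{j=1}^r(z-\eta_j)$ be the monic multiple of $(f/z)^{(s-1)}$. By Leibniz's rule, $f^{(s)}$ is a multiple of
\[
 G\coloneqq zg'+sg=n\prod_{j=1}^r(z-\zeta_j).
\]
For every $c\in\C$,
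\begin{equation}\label{eq:basic}
 (z-c)\frac{G(z)}{g(z)}=nz-sc+z\sum_{j=1}^r\frac{\eta_j-c}{z-\eta_j}.
\end{equation}

We use two theorems of Pereira~\cite{Pereira} and Malamud~\cite{Malamud}. The first, conjectured by de Bruijn and Springer, says that the mean of a convex function over the critical points of a polynomial is at most its mean over the zeros. By iteration, for $q\ge1$,
\begin{equation}\label{eq:convex}
 \frac1r\sum_j|\zeta_j-c|^q\le\frac1n\sum_{k\ge1}|z_k-c|^q,\qquad
 \frac1r\sum_j|\eta_j-c|^q\le\frac1{n-1}\sum_{k\ge2}|z_k-c|^q.
\end{equation}
The second, conjectured by Schoenberg, says that $\sigma_2(P')^2\le\frac{N-2}{N-1}\sigma_2(P)^2$ when $\deg P=N\ge2$. Set
\[
 b\coloneqq\frac1{n-1}\sum_{k\ge2}z_k,\qquad V\coloneqq\frac1{n-1}\sum_{k\ge2}|z_k-b|^2.
\]
Then the centroid and the variance of $f$ are given by
\begin{equation}\label{eq:sigma2}
 m=\frac{n-1}{n}\,b,\qquad \sigma_2(f)^2=\frac{n-1}{n^2}|b|^2+\frac{n-1}{n}V.
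\end{equation}
Differentiation preserves the centroid. Hence
\begin{equation}\label{eq:schoenberg}
 \frac1r\sum_j|\zeta_j-m|^2\le\frac{r-1}{n-1}\sigma_2(f)^2,\qquad
 \frac1r\sum_j|\eta_j-b|^2\le\frac{r-1}{n-2}V\le2hV,
\end{equation}
where the middle term of the second chain is read as $0$ when $n=2$. Since $G(0)=sg(0)$, we have $\prod|\zeta_j|=t\prod|\eta_j|$. The arithmetic--geometric mean inequality (AM--GM) therefore gives
\begin{equation}\label{eq:product}
 d\le t^{1/r}\Bigl(|b|^2+\frac{r-1}{n-2}V\Bigr)^{1/2}.
\end{equation}

Finally, write $S_p(n)\coloneqq\sigma_p(f_n)$. For $p<\infty$,
\begin{equation}\label{eq:S}
 nS_p(n)^p=\min_{0\le x\le1}\bigl((1-x)^p+(n-1)x^p\bigr).
\end{equation}
For $p=1$ the minimum is $1$. For $p>1$ it is attained at $\tau\coloneqq\bigl(1+(n-1)^{1/(p-1)}\bigr)^{-1}$, and
\begin{equation}\label{eq:tau}
 nS_p(n)^p=(1-\tau)^{p-1}=(n-1)\tau^{p-1}.
\end{equation}
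Also $S_\infty(n)=1/2$. In every case $T_p(n,s)=t/S_p(n)$, as stated in the introduction.

\subsection{Reduction of Theorem~\ref{thm:C}}

\begin{lemma}\label{lem:centroid}
There is an absolute constant $K_1$ such that $G$ has a zero within $K_1\sqrt{hV}$ of $tb$.
\end{lemma}
\begin{proof}
Use the notation of Theorem~\ref{thm:pair} with $c=b$. Then $\sum e_j=0$ and $z_0=tb$. Let $w^2$ be the mean of the $|e_j|^2$, so that $w^2\le2hV$. If $w=0$, then $G=(nz-sb)(z-b)^{r-1}$ vanishes at $z_0$. Otherwise put $\varrho\coloneqq2\sqrt{K_0}\,w$.

Suppose that $\varrho\le\ell/2$. Then $|z_0|+\varrho\le|b|$. If $G$ had no zero within $\varrho$ of $z_0$, then~\eqref{eq:pair} would give $n\varrho/|b|\le K_0rw^2/(\varrho\ell)$. This says $\varrho^2\le K_0w^2$, which is false.

Suppose that $\varrho>\ell/2$. By~\eqref{eq:sigma2} and~\eqref{eq:schoenberg}, some $\zeta_j$ satisfies $|\zeta_j-m|^2\le\ell^2+hV$. Since $|m-z_0|\le\ell$, we obtain $|\zeta_j-z_0|\le4\varrho+\sqrt{hV}$.
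\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:C}}]
With $a=0$, the point to be approximated is $tm$. By~\eqref{eq:sigma2}, we have $V\le2\sigma_2(f)^2$ and $|tb-tm|\le|b|/n\le\sqrt{2h}\,\sigma_2(f)$. Now apply Lemma~\ref{lem:centroid}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:disk}}]
The lower bound is $T_\infty(n,s)$. For the upper bound, let $A(f)$ lie in the closed unit disk, let $a\in A(f)$, and write $d=\dist\bigl(a,A(f^{(s)})\bigr)$. Put $x\coloneqq1-|m|^2$, so that $\sigma_2(f)^2\le x$. If $K^2x\le h$, then Theorem~\ref{thm:C} gives $d\le2t+h=2-h$. Otherwise~\eqref{eq:schoenberg} gives
\[
 d^2\le|a-m|^2+x\le2+2|m|\le4-x,
\]
and so $d\le2-x/4\le2-h/(4K^2)$.
\end{proof}

\subsection{Reduction of Theorem~\ref{thm:B}}

We first compare $f_n$ with nearby polynomials. In the next two lemmas we assume that
\begin{equation}\label{eq:near}
 z_1=0,\qquad b=1,\qquad |z_k-1|\le\tfrac1{64}\quad(2\le k\le n).
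\end{equation}
In particular, $V\le2^{-12}$.

\begin{lemma}\label{lem:local}
Under~\eqref{eq:near}, we have $d\le t(1+2^{12}V)$.
\end{lemma}
\begin{proof}
The case $V=0$ is clear. If $V>2^{-10}h$, then $h<1/4$ and $1/t\le1+2h\le1+2^{11}V$. Since $d\le1+V$ by~\eqref{eq:product}, the assertion follows. Assume from now on that $0<V\le2^{-10}h$. We claim that
\begin{equation}\label{eq:eta}
 |\eta_j-1|\le h/8\qquad(1\le j\le r).
\end{equation}

We use the barrier argument of Marcus, Spielman, and Srivastava~\cite{MSS}; see also~\cite{Rav}. Let $P$ have degree at least $2$ and only real zeros. To the right of these zeros, $\varphi\coloneqq P/P'$ is concave, being a multiple of a harmonic mean of positive affine functions. Suppose that $y$ is to the right of the zeros and $\varphi(y)\ge\alpha>0$. Since $\varphi(y)$ is smaller than the distance from $y$ to the largest zero, $y-\alpha$ is also to the right of the zeros. Concavity gives $\alpha\le\varphi(y-\alpha)+\alpha\varphi'(y-\alpha)$. As $\varphi'=1-\varphi P''/P'$, this means $(P'/P'')(y-\alpha)\ge\alpha$. By induction, the zeros of $P^{(i)}$ lie to the left of $y-i\alpha$ for $i<\deg P$.

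Fix $\omega$ with $|\omega|=1$. Put $x_k\coloneqq\Rea(\omega(z_k-1))$, $P(x)\coloneqq\prod_{k\ge2}(x-x_k)$, and $y\coloneqq1/32$. Since $\sum x_k=0$,
\[
 \frac{P'(y)}{P(y)}=\frac{n-1}{y}+\sum_{k\ge2}\frac{x_k^2}{y^2(y-x_k)}\le\frac{n-1}{y}\Bigl(1+\frac{2V}{y^2}\Bigr)\eqqcolon\frac1\alpha.
\]
Hence the zeros of $P^{(s-1)}$ are less than
\[
 y-(s-1)\alpha\le\frac{ry}{n-1}+\frac{2V}{y}\le\frac h{16}+64V\le\frac h8.
\]
Let $E_r$ be the $r$-th elementary symmetric polynomial in $n-1$ variables. It is hyperbolic in the direction $(1,\ldots,1)$ by Rolle's theorem. If $\Rea(\omega(z-1))>h/8$, the bound just proved places the vector $Y\coloneqq\bigl(\Rea(\omega(z-z_k))\bigr)_{k\ge2}$ in its open hyperbolicity cone. By G\r{a}rding's theorem~\cite{Garding}, $E_r$ is then hyperbolic in the direction $Y$, so $E_r(Y+iZ)\ne0$ for every real vector $Z$. Since $g(z)$ is a nonzero multiple of $E_r\bigl((z-z_k)_{k\ge2}\bigr)$, we get $g(z)\ne0$. As $\omega$ is arbitrary,~\eqref{eq:eta} follows.

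Because $\sum(\eta_j-1)=0$, identity~\eqref{eq:basic} becomes
\[
 (z-1)\frac{G(z)}{g(z)}=nz-s+zR(z),\qquad R(z)\coloneqq\sum_j\frac{(\eta_j-1)^2}{(z-1)(z-\eta_j)}.
\]
By~\eqref{eq:schoenberg} and~\eqref{eq:eta}, $R$ is holomorphic and $|R|\le16nV$ on $|z|\le1-h/2$. This disk contains the circle $|z|=t(1+32V)$, on which
\[
 |-s+zR(z)|\le s+16sV(1+32V)<s(1+32V)=|nz|.
\]
Rouch\'e's theorem gives a zero of $G$ inside the circle.
\end{proof}

\begin{lemma}\label{lem:gain}
Assume~\eqref{eq:near} and $n\ge11$. Then $\sigma_p(f)^p\ge S_p(n)^p(1+\Lambda V)$, where $\Lambda\coloneqq(n-1)/32$ for $1\le p<2$ and $\Lambda\coloneqq(n-1)^{1/(p-1)}$ for $2\le p<\infty$.
\end{lemma}
\begin{proof}
By continuity we may assume that $p>1$. Let $c$ be an optimal center, and put $w_k\coloneqq z_k-c$. The zeros and $c$ lie in the disk $|z-1|\le1$, so $|w_k|\le2$. Define
\[
 \Phi(w)\coloneqq|w|^p-\tau^p-p\tau^{p-1}\Rea(w-\tau).
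\]
Bound $|c|^p$ from below by the tangent plane at $1-\tau$. The linear terms cancel by~\eqref{eq:tau}, and we obtain
\[
 n\sigma_p(f)^p\ge nS_p(n)^p+\sum_{k\ge2}\Phi(w_k).
\]
Note also that $\sum_{k\ge2}|w_k-\tau|^2\ge(n-1)V$.

For $p\ge2$, the convexity of $x\mapsto x^{p/2}$ gives $\Phi(w)\ge\tau^{p-2}|w-\tau|^2$. The assertion follows because $(n-1)\tau^{p-2}=nS_p(n)^p/\tau$.

For $1<p<2$, we have $nS_p(n)^p\le1$, so it suffices to prove $\Phi(w)\ge|w-\tau|^2/32$ for $|w|\le2$. The disk $|w|\le(p-1)^2$ contains $\tau$, since $\tau\le10^{-1/(p-1)}$. On this disk, away from $0$, the Hessian of the $C^1$ function $|w|^p$ is at least $(p-1)^{2p-3}\ge1/2$. Thus $\Phi(w)\ge|w-\tau|^2/4$ there. Outside the disk, $|w|^{p-1}\ge e^{-2/e}>0.47$, while $p\tau^{p-1}\le1/5$. Hence $\Phi(w)\ge|w|/4\ge|w-\tau|^2/32$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:B}}]
We may assume that $\sigma_p(f)=1$. It suffices to show that, for large $n$, the inequality
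\begin{equation}\label{eq:bad}
 d\ge\max\{1+\varepsilon,\,T_p(n,s)\}
\end{equation}
forces $z_2=\cdots=z_n$. Suppose that this fails along a sequence with $n\to\infty$, in which $f$, $s$, and $p\in[1,p_0]$ may all vary. We pass to subsequences freely. After a rotation, an optimal center $c$ satisfies $0\le c\le n^{1/p}$. We claim that
\begin{equation}\label{eq:claim}
 c=(1+o(1))\,n^{1/p}.
\end{equation}

Put $z_0\coloneqq tc$. By Theorem~\ref{thm:far} with $\varepsilon/2$ in place of $\varepsilon$, we have $d\le K_{\varepsilon/2}\,z_0$. On the other hand, $d\ge1$ and $d\ge T_p(n,s)\ge tn^{1/p}$. Therefore
\begin{equation}\label{eq:clarge}
 z_0\ge1/K_{\varepsilon/2},\qquad c\ge n^{1/p}/K_{\varepsilon/2}\to\infty.
\end{equation}
Moreover,~\eqref{eq:claim} follows whenever $d\le(1+o(1))z_0$. Let $\ell\coloneqq hc$ and $q\coloneqq\min\{p,2\}$. There are three cases.

\smallskip\noindent\textbf{Case I: $t\to1$.}
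By~\eqref{eq:convex}, $d\le c+1=(1+o(1))z_0$.

\smallskip\noindent\textbf{Case II: $h$ is bounded away from $0$, and $z_0\ell^{q-1}\to\infty$.}
By~\eqref{eq:convex}, the numbers $e_j=\eta_j-c$ satisfy $\sum|e_j|\le n$ and $\sum|e_j|^q\le n$. Fix a small $\beta>0$, so that $\varrho\coloneqq\beta z_0\le\ell/2$. Suppose that $G$ has no zero within $\varrho$ of $z_0$. Since $\min\{1,x\}\le x^{q-1}$, Theorem~\ref{thm:pair} gives
\[
 \frac{\beta}{1+\beta}\le K_0\Bigl(\frac1\ell+\frac1{\beta z_0\ell^{q-1}}\Bigr).
\]
The right-hand side tends to $0$. Hence $d\le(1+o(1))z_0$.

\smallskip\noindent\textbf{Case III: $h$ is bounded away from $0$, and $z_0\ell^{q-1}$ is bounded.}
By~\eqref{eq:clarge}, both $z_0$ and $(q-1)\log n$ are bounded. Thus $p\to1$, and we may assume that
\[
 n^{1/p-1}\to\vartheta>0,\qquad c/n\to\gamma\in(0,\vartheta],
\]
and that $s=nz_0/c$ is constant.

At most $2n/c=O(1)$ zeros satisfy $|z_k-c|>c/2$. We may assume that $\nu$ of them converge and that the rest tend to infinity. Here $\nu\ge1$ because $z_1=0$. From $\sum|z_k-c|^p=n$ we get $\nu\gamma\le\vartheta$. The zeros with $|z_k-c|\le c/2$ satisfy $\sum|1/z_k-1/c|\le2n/c^2\to0$. It follows that suitable multiples of $f$ converge locally uniformly to $Q(z)e^{-z/\gamma}$, where $\deg Q=\nu$ and $Q(0)=0$.

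Let $\partial$ denote differentiation. By Hurwitz's theorem, $P\coloneqq(1-\gamma\partial)^sQ$ has no zero in $|z|<s\vartheta$. With $(s)_j\coloneqq s(s+1)\cdots(s+j-1)$, inversion gives
\[
 0=Q(0)=\sum_{j=0}^{\nu}\frac{(s)_j}{j!}\gamma^jP^{(j)}(0).
\]
After division by $P(0)$, this is a symmetric multiaffine equation in the $\nu$ numbers $-\gamma/\xi$, where $\xi$ runs over the zeros of $P$. These numbers have modulus at most $\gamma/(s\vartheta)$. The Grace--Walsh--Szeg\H{o} theorem~\cite[Section~3.4]{RS} says that if such an equation has a solution in a disk, then it has one in that disk with all variables equal. Writing the common value as $y/(\nu s)$, we obtain
\[
 \sum_{j=0}^\nu a_jy^j=0,\qquad a_j\coloneqq\binom\nu j\frac{(s)_j}{(\nu s)^j},\qquad |y|\le\frac{\nu\gamma}{\vartheta}\le1.
\]
Since $a_{j+1}/a_j=(\nu-j)(s+j)/((j+1)\nu s)$, we have $1=a_0=a_1>a_2>\cdots>a_{\nu+1}=0$. As in the Enestr\"om--Kakeya theorem, multiplication by $1-y$ gives
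\[
 \sum_{j=2}^{\nu+1}(a_{j-1}-a_j)y^j=1.
\]
The coefficients are positive and have sum $1$. Hence $y^j=1$ for $2\le j\le\nu+1$. As $y\ne1$, we conclude that $\nu=1$ and $\gamma=\vartheta$. This proves~\eqref{eq:claim} in the last case.

\smallskip
By~\eqref{eq:claim} and $p\le p_0$, we have $\sum_{k\ge2}|z_k-c|^p=n-c^p=o(c^p)$. Hence $\max_{k\ge2}|z_k-c|=o(c)$. After the variable is divided by $b$, condition~\eqref{eq:near} holds for large $n$. The inequality $d\ge T_p(n,s)\sigma_p(f)$ is unaffected by this rescaling, so Lemmas~\ref{lem:local} and~\ref{lem:gain} give
\[
 1+\Lambda V\le(1+2^{12}V)^{p_0}\le1+2^{12+p_0}V.
\]
Since $\Lambda\to\infty$, we get $V=0$ for large $n$. This is the required contradiction.
\end{proof}

\subsection{Reduction of Theorem~\ref{thm:A}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:A}}]
The number $B_p(s)$ is a power mean of $s,1,\ldots,1$, so $B_p(s)\ge B_\infty(s)\ge4/3$. Theorem~\ref{thm:B} with $\varepsilon=1/3$ therefore covers any bounded range of $p$. The case $p=\infty$ follows by a limit. It remains to find absolute constants $p_0\ge2$ and $n_0$ that work for $p_0\le p<\infty$. Put $t_0\coloneqq K_{1/3}^{-2}$.

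Suppose first that $t\le t_0$. For $p\ge2$ we have $B_p(s)\ge s^{1/p}$. An optimal center $c$ thus satisfies
\[
 K_{1/3}\,t|c|\le K_{1/3}\,t^{1-1/p}s^{1/p}\sigma_p(f)\le B_p(s)\sigma_p(f),
\]
and Theorem~\ref{thm:far} gives the assertion.

Suppose now that $t>t_0$. Put $D\coloneqq(|b|^2+V)^{1/2}$ and $\mu\coloneqq n/(s+1)$. Let $c$ be an optimal center, and let $X$ be the $p$-th power mean of the distances $|z_k-c|$ with $k\ge2$. Since $D$ is the quadratic mean of $|z_2|,\ldots,|z_n|$, we have $D\le|c|+X$. By~\eqref{eq:S}, $\sigma_p(f)\ge S_p(n)(|c|+X)$ and $S_p(s+1)\le\mu^{1/p}S_p(n)$. Hence it suffices to prove
\begin{equation}\label{eq:goal}
 d\le\frac{s}{s+1}\,\mu^{-1/p}D=t\mu^{1-1/p}D.
\end{equation}
For $r=1$, this follows from~\eqref{eq:product}. For $r\ge2$, we have $h/2\le\mu-1\le h/t_0$, and so
\[
 t\mu^{1-1/p}\ge t\sqrt{1+h/2}\ge t+t_0h/5.
\]
If $K_1\sqrt{hV}\le t_0hD/5$, then Lemma~\ref{lem:centroid} proves~\eqref{eq:goal}. Otherwise $V\ge c_1hD^2$, where $c_1\coloneqq(t_0/(5K_1))^2$. Since $1-\frac{r-1}{n-2}=\frac{s-1}{n-2}\ge t_0/2$ and $t^{1/r}\le e^{-1/n}$, inequality~\eqref{eq:product} gives
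\[
 d\le D\exp\Bigl(-\frac1n-\frac{t_0c_1h}{4}\Bigr).
\]
The right-hand side of~\eqref{eq:goal} is at least $D\exp\bigl(-\frac1s-\frac{h}{t_0p}\bigr)$, and $\frac1s-\frac1n=\frac hs$. Therefore~\eqref{eq:goal} holds as soon as
\[
 \frac1s+\frac1{t_0p}\le\frac{t_0c_1}{4}.
\]
Because $s>t_0n$, this is true when $n$ and $p$ exceed absolute constants.
\end{proof}

\section{Proof of Theorem~\ref{thm:far}}\label{sec:far}

We keep the notation of Section~\ref{sec:notation}. We may assume that $d$ exceeds the first term of the maximum. After a rotation and a dilation,
\[
 a=0,\qquad d=1,\qquad c\ge0,\qquad \frac1n\sum_k|z_k-c|\le1-\theta,\quad\text{where }\theta\coloneqq\frac{\varepsilon}{1+\varepsilon}.
\]
We must bound $sc/n$ from below in terms of $\theta$. Suppose that $sc/n\le\beta$, where $\beta>0$ is sufficiently small depending only on $\theta$. We will obtain incompatible bounds for
\[
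 I\coloneqq\int_0^cz^{s-1}F(z)\dd z,\qquad F(z)\coloneqq\frac{G(z)}{G(0)}=\prod_{j=1}^r(1-q_jz),\qquad q_j\coloneqq\frac1{\zeta_j}.
\]

\subsection{Estimates from the first moment}

We have $|q_j|\le1$. By~\eqref{eq:convex}, the mean of the $|\zeta_j-c|$ is at most $1-\theta$, so $c\ge\theta$. Thus $s/n\le\beta/\theta\le1/2$. Put $\lambda\coloneqq r/c$. Then
\begin{equation}\label{eq:small}
 1/\lambda\le s/\lambda\le2\beta.
\end{equation}
Since $|1-cq_j|\le|\zeta_j-c|$, we have $\sum|q_j|\le2\lambda$. For $0\le x\le c$, the same inequality gives
\begin{equation}\label{eq:decay}
 |F(x)|\le\prod_j\Bigl(1-\frac xc+\frac xc|\zeta_j-c|\Bigr)\le e^{-\theta\lambda x}.
\end{equation}
Let $L\coloneqq\sum q_j$, and let $\psi\coloneqq\log F$ in the open unit disk, with $\psi(0)=0$. Letting $x\to0$ in~\eqref{eq:decay} gives the first of the following bounds, and $\psi''=-\sum q_j^2/(1-q_jz)^2$ gives the last:
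\begin{equation}\label{eq:psi}
 \Rea L\ge\theta\lambda,\qquad|L|\le2\lambda,\qquad|\psi''(z)|\le8\lambda\quad(|z|\le1/2).
\end{equation}

Since $(z^sg)'=z^{s-1}G$, we have $I=c^sg(c)/G(0)$. Here $|G(0)|\ge n\ge2$. By~\eqref{eq:convex} and AM--GM, $|g(c)|\le\bigl(\frac{n}{n-1}(1-\theta)\bigr)^r\le e^{1-\theta r}$. Using $c^s\le e^{sc}$, $c\ge\theta$, and $s\le\theta\lambda/2$, we conclude that
\begin{equation}\label{eq:Iupper}
 |I|\le2e^{-c(\theta\lambda-s)}\le2e^{-\theta^2\lambda/2}.
\end{equation}

\subsection{The saddle point}

Put $\delta\coloneqq\theta/64$. For small $\beta$, we have $2s/|L|\le2s/(\theta\lambda)\le\delta/10$. On the disk $|z|\le2s/|L|$, the bounds~\eqref{eq:small} and~\eqref{eq:psi} give
\[
 |z\psi'(z)+Lz|\le8\lambda|z|^2\le\frac{32s^2}{\theta^2\lambda}\le\frac s4.
\]
On its boundary, $|s-Lz|\ge s$. By Rouch\'e's theorem, the disk contains a point $z_*$ with $z_*\psi'(z_*)=-s$. Then $|Lz_*-s|\le s/4$. With $\omega\coloneqq z_*/|z_*|$, it follows that
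\begin{equation}\label{eq:saddle}
 \frac{s}{4\lambda}\le|z_*|\le\frac{2s}{\theta\lambda},\qquad\Rea(L\omega)\ge\frac{\theta\lambda}{2},\qquad|F(z_*)|\ge e^{-2s}.
\end{equation}

\begin{lemma}\label{lem:ray}
We have $\bigl|\int_0^{\delta\omega}z^{s-1}F(z)\dd z\bigr|\ge s^{-1/2}\bigl(s/(4e^2\lambda)\bigr)^s$.
\end{lemma}
\begin{proof}
Write $z=z_*u$ with $0<u\le U\coloneqq\delta/|z_*|$, and note that $U\ge10$. Let $H(u)\coloneqq u-1-\log u$. Taylor's formula at $z_*$ gives
\[
 z^sF(z)=z_*^sF(z_*)\,e^{-sH(u)+E(u)},\qquad|E(u)|\le4\lambda|z_*|^2(u-1)^2.
\]
Since $(u-1)^2\le2\max\{1,u\}H(u)$ and $|z_*|\max\{1,u\}\le\delta$, we have
\[
 |E(u)|\le8\lambda|z_*|\delta H(u)\le sH(u)/4.
\]
The inequality $\Rea e^E\ge2-e^{|E|}$ now gives $\Rea e^{-sH+E}\ge2e^{-sH}-e^{-3sH/4}$. The right-hand side is negative for $u\ge10$. Therefore
\[
 \Rea\int_0^Ue^{-sH+E}\frac{\mathrm du}{u}\ge2J(s)-J(3s/4),\qquad J(x)\coloneqq\int_0^\infty e^{-xH(u)}\frac{\mathrm du}{u}=\frac{e^x\Gamma(x)}{x^x}.
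\]
By Stirling's formula, $1\le J(x)\sqrt{x/(2\pi)}\le e^{1/(12x)}$. Hence
\[
 2J(s)-J(3s/4)\ge\sqrt{2\pi/s}\,\bigl(2-2e^{1/9}/\sqrt3\bigr)\ge s^{-1/2},
\]
and the lemma follows from~\eqref{eq:saddle}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:far}]
Evaluate $I$ along the polygonal path with vertices $0,\,\delta\omega,\,\delta,\,c$. On the second segment, $|z|\le\delta$ and $\Rea(Lz)\ge\delta\theta\lambda/2$. Thus
\[
 \Rea\psi(z)\le-\delta\theta\lambda/2+4\lambda\delta^2\le-\delta\theta\lambda/4.
\]
On the third segment,~\eqref{eq:decay} gives $x^{s-1}|F(x)|\le e^{sx-\theta\lambda x}\le e^{-\theta\lambda x/2}$. For small $\beta$, these two segments together contribute at most $e^{-\delta\theta\lambda/4}$ in modulus. By~\eqref{eq:Iupper} and Lemma~\ref{lem:ray},
\[
 s^{-1/2}\Bigl(\frac{s}{4e^2\lambda}\Bigr)^s\le3e^{-\delta\theta\lambda/4}.
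\]
Since $3\sqrt s\le e^{2s}$, this implies
\[
 \frac{\delta\theta}{4}\le\frac s\lambda\log\frac{4e^4\lambda}{s}.
\]
By~\eqref{eq:small}, the right-hand side tends to $0$ with $\beta$. This is a contradiction for some $\beta=\beta(\theta)\le1$, and the theorem holds with $K_\varepsilon=1/\beta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:pair}}\label{sec:pair}

\subsection{Cauchy transforms on a continuum}

For a compact set $\Gamma\subset\C$, let $\gamma(\Gamma)$ be its analytic capacity. Let $\gamma_+(\Gamma)$ be the supremum of the masses of positive measures on $\Gamma$ whose Cauchy transform has $L^\infty(\C)$ norm at most $1$. Tolsa~\cite{Tolsa} proved that $\gamma(\Gamma)\le C\gamma_+(\Gamma)$ with an absolute constant $C$. If $\Gamma$ is connected, then $\gamma(\Gamma)\ge\frac14\diam\Gamma$ by Koebe's theorem.

\begin{lemma}\label{lem:continuum}
There is an absolute constant $\kappa$ with the following property. Let $R(z)=\sum_ju_j/(z-\xi_j)$ be a finite sum with $u_j\in\C$, and let $\Gamma$ be a continuum containing no $\xi_j$. Then
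\[
 (\diam\Gamma)\,\min_\Gamma\Rea R\le\kappa\sum_j|u_j|.
\]
\end{lemma}
\begin{proof}
We may assume that the left-hand side is positive. By the facts above, $\Gamma$ carries a positive measure $\chi$ of mass at least $\kappa^{-1}\diam\Gamma$ whose Cauchy transform is bounded by $1$ off $\Gamma$. Then
\[
 \chi(\Gamma)\min_\Gamma\Rea R\le\Rea\sum_ju_j\int\frac{\mathrm d\chi(z)}{z-\xi_j}\le\sum_j|u_j|.\qedhere
\]
\end{proof}

Below we use the standard fact that the zeros of a continuous family of polynomials of fixed degree, parametrized by an interval, can be labeled continuously.

\begin{proof}[Proof of Proposition~\ref{prop:match}]
By continuity, assume that $c$ is none of the $z_k$. For $0\le x\le1$, set
\[
 R(z)\coloneqq\sum_k\frac{\alpha_k(z_k-c)}{z-z_k},\qquad P_x(z)\coloneqq(1+xR(z))\prod_k(z-z_k).
\]
Let $w_k(x)$ be the zeros of $P_x$, labeled continuously with $w_k(0)=z_k$. Since $1+R(z)=(z-c)\sum_k\alpha_k/(z-z_k)$, the points $w_k(1)$ are those in the statement. For $x>0$, no $z_j$ is a zero of $P_x$, and $-R(w_k(x))=1/x\ge1$. Apply Lemma~\ref{lem:continuum} to $-R$ on $w_k([x_0,1])$, and let $x_0\to0$.
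\end{proof}

\subsection{Following one zero}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
The hypothesis is an open condition on the $\eta_j$, and both sides of~\eqref{eq:pair} depend continuously on them. We may therefore assume that the $\eta_j$ are distinct and different from $0$ and $c$. For $0\le x\le1$, put
\[
 R(z)\coloneqq\sum_j\frac{e_j}{z-\eta_j},\qquad P_x(z)\coloneqq\bigl(n(z-z_0)+xzR(z)\bigr)g(z).
\]
Each $P_x$ has degree $r+1$, and $P_1=(z-c)G$ by~\eqref{eq:basic}. Let $w(x)$ be a continuous branch of zeros with $w(0)=z_0$. For $x>0$ we have $P_x(\eta_j)=x\eta_je_jg'(\eta_j)\ne0$, so $w(x)$ is not a pole of $R$. Since $|c-z_0|=\ell>\varrho$, the hypothesis gives $|w(1)-z_0|>\varrho$.

One of the circles $|z-z_0|=\varrho/4$ and $|z-z_0|=3\varrho/4$ is at distance at least $\varrho/4$ from the origin. Let $w_*$ be a point where the path meets that circle. Let $\Gamma$ be the part of the path from $w_*$ until its distance from $w_*$ first equals $\varrho/40$. Then $\diam\Gamma\ge\varrho/40$, and $\Gamma$ lies in $|z-z_0|<\varrho$.

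For $z=w(x)\in\Gamma$, we have $R(z)=-n(z-z_0)/(xz)$. Both $z/w_*$ and $(z-z_0)/(w_*-z_0)$ are within $1/10$ of $1$, so their quotient has real part at least $1/2$. Choose $\omega$ with $|\omega|=1$ and $-\omega(w_*-z_0)/w_*>0$. Then
\begin{equation}\label{eq:Rlower}
 \Rea(\omega R(z))\ge\frac n2\,\frac{|w_*-z_0|}{|w_*|}\ge\frac{n\varrho}{8(|z_0|+\varrho)}\qquad(z\in\Gamma).
\end{equation}

Let $M\coloneqq\sum_j|e_j|\min\{1,|e_j|/\ell\}$. Let $\mathcal S$ be the set of indices with $|e_j|\le\ell/4$, and let $\mathcal L$ be its complement. Split $R=R_{\mathcal S}+R_{\mathcal L}$ accordingly. We have
\[
 \sum_{j\in\mathcal L}|e_j|\le4M,\qquad\sum_{j\in\mathcal S}|e_j|^2\le\ell M.
\]
On $\Gamma$, we have $|z-c|\ge\ell/2$, and $|z-\eta_j|\ge\ell/4$ for $j\in\mathcal S$. The identity
\[
 R_{\mathcal S}(z)=\frac1{z-c}\Bigl(\sum_{j=1}^re_j-\sum_{j\in\mathcal L}e_j+\sum_{j\in\mathcal S}\frac{e_j^2}{z-\eta_j}\Bigr)
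\]
therefore gives
\[
 |R_{\mathcal S}(z)|\le\frac2\ell\Bigl|\sum_je_j\Bigr|+\frac{16M}{\ell}\le\frac2\ell\Bigl|\sum_je_j\Bigr|+\frac{8M}{\varrho}\qquad(z\in\Gamma).
\]
By Lemma~\ref{lem:continuum}, there is a point of $\Gamma$ where $\Rea(\omega R_{\mathcal L})\le160\kappa M/\varrho$. Evaluating~\eqref{eq:Rlower} at this point proves~\eqref{eq:pair} with $K_0=64+1280\kappa$.
\end{proof}

\end{document}
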